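# Exact Heisenberg limit for quantum metrology using collective dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum metrology seeks the smallest estimation error that given resources allow. Kukita, Matsuzaki, and Kondo showed that the angle between two axes can be estimated from collective dephasing, with uncertainty $O(1/n\sqrt T)$ for $n$ qubits and total time $T$. We determine the optimum for this task when a quantum memory and fast control are available. As $T$ grows, uniformly in $n$, the smallest worst-case error is $\pi/(2n\Gamma T)$ for one angle and $2.4048\ldots/(n\Gamma T)$ for a completely unknown axis. Here $\Gamma$ is the sum of the collective and independent dephasing rates. We then solve the general problem. For finite-dimensional Markovian dynamics or channels, with any number of parameters and with noise that may depend on them, the attainable Heisenberg limit is given, under a generic regularity condition, by the lowest Dirichlet eigenvalue among the sections of an explicit convex body. This extends the $\pi$-corrected Heisenberg limit from unitary to noisy multiparameter metrology.

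---

Entanglement and coherent control can improve the precision of sensors [1,2]. Independent repetitions give an uncertainty that falls as the inverse square root of the resources, the standard quantum limit. Using the resources coherently can give their inverse first power, the Heisenberg limit (HL). At the HL, however, the quantum Fisher information (QFI) does not determine the attainable error [3]. For one parameter of a unitary evolution, the optimal error exceeds the Cramér–Rao value by a factor of $\pi$ [4]. For several parameters, exact constants are known in unitary models with group symmetry, and models with commuting generators lead to a particle-in-a-box problem [5,6].

With noise, the general theory has been formulated through the QFI and related local bounds. Error correction restores the HL in time precisely when the Hamiltonian lies outside the Lindblad span [7,8]. This criterion has been extended to several parameters [9], and the leading QFI is known for general one-parameter channels and Lindblad equations [10–12]. Recent multiparameter bounds for adaptive strategies are also of Cramér–Rao type [13]. Beyond this setting, global Heisenberg scaling has been studied for noisy phase estimation [14]. Reference [4] also applies its factor of $\pi$ to the unitary dynamics left by error correction, but that argument does not cover all strategies for a noisy probe. To our knowledge, the attainable HL for general noise has remained undetermined even for one parameter (see Ref. [15] for a survey).

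Noise can itself carry the signal. Kukita, Matsuzaki, and Kondo [16] estimated the axis of collective dephasing with Greenberger–Horne–Zeilinger (GHZ) states and obtained the HL in $n$, though not in $T$. Later work examined the QFI for the direction of single-qubit dephasing [17], for rank-two random unitary channels [18], and for general dissipators [19].

In this paper, we find the optimal error for the task of Ref. [16] and then for general dynamics. As in that work, Alice has a frame $(x,y,z)$, and Bob has an axis $\vec a$ that she does not know. On Bob's side, $n$ qubits evolve as

$$
\frac{d\rho}{dt}=-i[\Omega L_a,\rho]+\gamma\Big(L_a\rho L_a-\tfrac12\{L_a^2,\rho\}\Big)+\gamma'\sum_{i=1}^n\big(\sigma_a^{(i)}\rho\sigma_a^{(i)}-\rho\big),\tag{1}
$$

where $\sigma_a=\vec a\cdot\vec\sigma$ and $L_a=\sum_i\sigma_a^{(i)}$. We write $\Gamma=\gamma+\gamma'$. In our protocol Alice also keeps a quantum memory with a coordinate $k$.

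(i) Alice prepares all qubits along $-y$ and rotates them about $z$ by an angle controlled by $k$.
(ii) Bob lets them dephase for a short time and returns them.
(iii) Alice undoes the rotation and resets the qubits.
(iv) After many such cycles, she measures the momentum conjugate to $k$ and moves her $z$ axis to the resulting estimate.

If the two axes agree, the rotation commutes with the noise and the memory is undisturbed. A small misalignment gives the memory a phase at first order, but decoheres it only at second order. The signal therefore accumulates long after an individual probe would have dephased.

We now define the optimum. A *protocol* consists of an initial state of the probe and a noiseless memory, any finite number of instantaneous parameter-independent channels acting on both during the time $T$, and a final measurement. This includes repetition, feedback, and error correction. Let $\chi\in[0,\pi/2]$ be the angle between the true and estimated axes, regarded as lines, and set

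$$
\delta\theta^{\rm opt}=\inf_{\rm protocols}\ \sup_{\vec a}\ \sqrt{\mathbb E\chi^2}.\tag{2}
$$

The axis ranges over a known plane ($d=1$ parameter) or over all directions ($d=2$). We assume neither unbiasedness nor an initial estimate.

Our first result is that, for $\Omega=0$ and any fixed $\gamma>0$ and $\gamma'\ge0$,

$$
\boxed{\ \delta\theta^{\rm opt}=\frac{\kappa_d}{n\Gamma T}\,[1+o(1)],\qquad \kappa_1=\frac\pi2,\quad \kappa_2=j_{0,1}=2.4048\ldots\ }\tag{3}
$$

as $T\to\infty$, uniformly in $n\ge1$. Here $j_{0,1}$ is the first zero of the Bessel function $J_0$, which also appears in noiseless direction transmission [5]. Steps (i)–(iv), used twice after a coarse alignment, attain Eq. (3) with relative excess $O((\Gamma T)^{-1/3})$. All derivations are in the Supplemental Material.

For comparison, the short-time formula of Ref. [16] gives $\delta\theta\simeq1/(2n\sin\theta\sqrt{\gamma T})$ at relative angle $\theta$ and large $n$. Equation (3) keeps the HL in $n$ and gains a factor of order $\sqrt{\Gamma T}$. Moreover, the independent dephasing in Eq. (1) now contributes to the precision on the same footing as the collective dephasing.

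Next, consider any finite-dimensional Lindblad equation. Let its Hamiltonian $H(\theta)$ and finitely many jump operators $J_j(\theta)$ be twice continuously differentiable in $\theta\in\mathbb R^d$. At a point $\theta_0$, define the effective generators familiar from the QFI theory [10,11],

$$
G_\alpha=\partial_\alpha H+\frac i2\sum_j\big(J_j^\dagger\,\partial_\alpha J_j-\partial_\alpha J_j^\dagger\,J_j\big).\tag{4}
$$

The Lindblad span $\mathcal S$ consists of the Hermitian elements of ${\rm span}\{\mathbb I,J_j,J_j^\dagger,J_j^\dagger J_l\}$. Choose a basis $\mathbb I,S_1,\dots,S_p$ of $\mathcal S$, and define

$$
\mathcal C=\{({\rm Tr}\rho\vec G,\ {\rm Tr}\rho\vec S):\rho\text{ a state}\}\subset\mathbb R^{d+p},\qquad
K_\mu=\{k:(k,\mu)\in\mathcal C\},\qquad
\Lambda=\inf_\mu\lambda(K_\mu).\tag{5}
$$

Here $\lambda(K)$ is the lowest eigenvalue of $-\nabla^2$ on $K$ with Dirichlet boundary conditions, and $\lambda(K)=\infty$ if $K$ has no interior. The section $K_\mu$ collects the signal values of probe states that look identical to the environment.

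Our second result concerns the minimax error $\mathcal R(T,\delta)=\inf_{\rm protocols}\sup_{|\theta-\theta_0|\le\delta}\mathbb E|\hat\theta-\theta|^2$. For every $\delta>0$,

$$
\liminf_{T\to\infty}T^2\mathcal R(T,\delta)\ge\Lambda.\tag{6}
$$

If $\dim\mathcal S$ is constant near $\theta_0$, which holds on an open dense set of points, the bound is attained:

$$
\boxed{\ \lim_{\delta\to0}\ \limsup_{T\to\infty}\ T^2\mathcal R(T,\delta)=\Lambda.\ }\tag{7}
$$

Both statements also hold for $T$ uses of a channel with twice continuously differentiable Kraus operators $E_j(\theta)$. In that case $G_\alpha=i\sum_jE_j^\dagger\partial_\alpha E_j$, and $\mathcal S$ consists of the Hermitian elements of ${\rm span}\{E_j^\dagger E_l\}$.

We note three consequences. First, for one parameter,

$$
\sqrt\Lambda=\frac{\pi}{2\min_{S\in\mathcal S}\|G-S\|}.\tag{8}
$$

The leading QFI is $4T^2\min_S\|G-S\|^2$ [8,10–12]. The factor of $\pi$ is therefore exact for noisy dynamics as well, including noise that depends on the parameter.

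Second, for Eq. (1) with any $(\Omega,\Gamma)\ne(0,0)$ and fixed $n$,

$$
\sqrt\Lambda=\frac{\kappa_d}{n\sqrt{\Omega^2+(\gamma+\gamma')^2}}.\tag{9}
$$

A magnetic field and dephasing are thus equally useful for revealing an axis, and they add in quadrature.

Third, noise can impose a cost that appears only in joint estimation. Take $H=\theta_1\,{\rm diag}(1,-1,0,0)+\theta_2\,{\rm diag}(0,0,1,-1)$ and $J={\rm diag}(1,1,-1,-1)$. By Eq. (8), this noise leaves the limit for either parameter alone unchanged. For both together, the sections are rectangles with sides $1\pm\mu$, so $\Lambda=2\pi^2$. Without noise, $\mathcal C$ is a square of side $\sqrt2$, and $\Lambda=\pi^2$.

In conclusion, we have determined how precisely dephasing can reveal an axis and given a protocol that attains this limit. Its error falls as $1/(nT)$. The same problem for general noise and any number of parameters reduces to the eigenvalue in Eq. (5). These results are asymptotic in $T$, and attaining them uses a noiseless memory and fast gates, which the GHZ scheme of Ref. [16] does not need. The $1/T$ scaling also depends on the type of noise. If independent depolarization is added to Eq. (1), then $G_\alpha\in\mathcal S$ and $\Lambda=\infty$, so Eq. (6) rules out this scaling for every protocol.

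## Supplemental Material

### Exact solution of the memory dynamics

We begin with an identity used throughout. Let a control register select between two models $(H,J_j)$ and $(H',J'_j)$ through block-diagonal Hamiltonian and jump operators. The off-diagonal block $X$ of the joint state obeys the two-sided master equation [20]

$$
\dot X=-i(HX-XH')+\sum_j\big(J_jXJ_j'^\dagger-\tfrac12J_j^\dagger J_jX-\tfrac12XJ_j'^\dagger J'_j\big).
$$

Taking the trace gives $\frac d{dt}{\rm Tr}X={\rm Tr}(DX)$, where

$$
D=-i(H-H')+\frac12\sum_j\Big[J_j'^\dagger J_j-J_j^\dagger J_j'-(J_j-J_j')^\dagger(J_j-J_j')\Big].\tag{10}
$$

Now take Eq. (1) with $\Omega=0$. Identify the $xy$ plane with $\mathbb C$ and write $w=a_x+ia_y$. Applying $e^{-i\beta L_z/2}$ before Bob's evolution and its inverse afterwards replaces $w$ by $we^{-i\beta}$. Two memory values $k,k'$ with rotation angles $\beta,\beta'$ therefore see axes $\vec b,\vec b'$ with the same $z$ component $a_z$. Their difference $\vec\Delta=\vec b-\vec b'$ satisfies $\Delta_x+i\Delta_y=w(e^{-i\beta}-e^{-i\beta'})$.

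Using $[\sigma_{b'},\sigma_b]=2i(\vec b'\times\vec b)\cdot\vec\sigma$, we obtain

$$
D=i\Gamma(\vec b'\times\vec b)\cdot\vec L-\frac\gamma2(\vec\Delta\cdot\vec L)^2-\frac{\gamma'n}2|\vec\Delta|^2.\tag{11}
$$

In the product state along $-y$, we have $\langle\vec L\rangle=(0,-n,0)$ and $\langle(\vec\Delta\cdot\vec L)^2\rangle=n\Delta_x^2+n^2\Delta_y^2$. Also, $(\vec b'\times\vec b)_y=a_z\Delta_x$. One cycle (i)–(iii) of length $dt$ thus multiplies the memory matrix element $\rho(k,k')$ by $1+\Phi\,dt+O(dt^2)$, where

$$
\Phi=-in\Gamma a_z\Delta_x-\frac{n\Gamma}2\Delta_x^2-\frac{\gamma n^2+\gamma'n}2\Delta_y^2.\tag{12}
$$

For $dt\to0$, a run of length $t$ multiplies it by $\exp\int_0^t\Phi\,dt'$.

The simplest memory is a qubit with $\beta=0$ or $\pi$. Each cycle then creates a GHZ state of the memory and the probes, as in repetition-code sensing [21]. The coherence of the memory is multiplied by

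$$
\exp\big\{-2t\big[in\Gamma a_za_x+n\Gamma a_x^2+(\gamma n^2+\gamma'n)a_y^2\big]\big\}.\tag{13}
$$

At $\vec a=\vec z$, the phase alone gives Fisher information $4n^2\Gamma^2t^2$ about $a_x$. The linear growth in time stated for noise parameters in Ref. [19] thus does not extend to a rotating axis. It does hold for decay rates, for which Eq. (4) vanishes.

For the optimal protocol, let $k$ range over the unit ball of $\mathbb R^d$, viewed as a subset of $\mathbb C$. When $d=1$, Alice takes the known plane as her $xz$ plane, so $k$ and $w$ are real. The memory starts in the real normalized Dirichlet ground state $f$ of the ball, for which $\int|\nabla f|^2=\kappa_d^2$. At time $t'$ she uses the angle defined by

$$
e^{i\beta(k,t')}=\frac{\zeta+k}{1+\bar k\zeta},\qquad\zeta=e^{2\pi it'/t}.\tag{14}
$$

This expression is holomorphic in $\zeta$ on the closed unit disk, so its time average is its value $k$ at $\zeta=0$.

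Since $\beta=\arg\zeta+2\arg(1+k\bar\zeta)$, the derivatives of $\beta$ along the real and imaginary $k$ directions are $2\,{\rm Im}Z$ and $2\,{\rm Re}Z$, where

$$
Z=\frac{\bar\zeta}{1+k\bar\zeta}=\sum_{m\ge0}(-k)^m\bar\zeta^{\,m+1}.
$$

The time averages of $Z^2$ and $|Z|^2$ are $0$ and $1/(1-|k|^2)$. Hence

$$
\frac1t\int_0^t|\nabla_k\beta|^2dt'=\frac{2d}{1-|k|^2}.\tag{15}
$$

The factor $\exp\int\Phi\,dt'$ equals the Gaussian average $\mathbb E\,e^{-i[\varphi(k)-\varphi(k')]}$, where

$$
\varphi(k)=n\Gamma t\,a_z\,w\cdot k+\sqrt{n\Gamma}\int_0^t{\rm Re}(we^{-i\beta})\,dB_1+\sqrt{\gamma n^2+\gamma'n}\int_0^t{\rm Im}(we^{-i\beta})\,dB_2
$$

and $B_1,B_2$ are independent Brownian motions. The final memory state is therefore a mixture of the wave functions $fe^{-i\varphi}$, all of which vanish on the boundary of the ball. The mean of $\nabla\varphi$ is $n\Gamma t\,a_zw$. By the Itô isometry and Eq. (15), its total variance is at most $n^2\Gamma t|w|^2\cdot2d/(1-|k|^2)$.

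Alice measures $P=i\nabla_k$. For any constant vector $P_0$,

$$
\|(P-P_0)fe^{-i\varphi}\|^2=\int|\nabla f|^2+\int f^2|\nabla\varphi-P_0|^2.
$$

We average this identity and use the Hardy inequality, Eq. (25) below. For every $v\in\mathbb R^d$, and all $n$, $t$, and $\vec a$, we find

$$
\mathbb E\Big|\frac P{n\Gamma t}-v\Big|^2\le\frac{\kappa_d^2}{(n\Gamma t)^2}+\frac{\kappa_d^2|w|^2}{\Gamma t}+|a_zw-v|^2.\tag{16}
$$

Finitely many cycles suffice to approximate this run. On $|k|\le1-\eta$, the function (14) is Lipschitz in $t'$. Each cycle then differs from the limiting evolution by $O(dt^2)$ in diamond norm, uniformly in $\vec a$. The weight of $f$ outside this set vanishes as $\eta\to0$. Since the loss $\chi^2$ is bounded, any error achieved in the limit $dt\to0$ bounds the infimum in Eq. (2).

### Analytical results for the uncertainty of the axis

Here we prove the upper bound in Eq. (3). Let $\tau=\Gamma T$ be large. We use three stages of durations $\tau_j/\Gamma$, with $\tau_1=\tau_2=\tau^{2/3}$ and $\tau_3=\tau-2\tau^{2/3}$. Let $\chi_j$ be the error after stage $j$. In this subsection, the positive constants $c,C$ depend only on $\gamma/\Gamma$.

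The first stage uses the effect exploited in Ref. [16], the decay of a GHZ state at a rate proportional to $n^2$. For $t=1/(n^2\Gamma)$, the modulus of Eq. (13) is

$$
e^{-2(Ba_x^2+Aa_y^2)}\in[e^{-2},1],\qquad A=\frac{\gamma+\gamma'/n}\Gamma,\quad B=\frac1n.
$$

Alice estimates it by measuring the memory qubit in two Pauli bases.

The three cyclic permutations of her frame give a circulant linear system for $(a_x^2,a_y^2,a_z^2)$. Its smallest singular value is $\sqrt{A^2-AB+B^2}\ge\sqrt3\gamma/(2\Gamma)$. She repeats the procedure in the three frames rotated by $\pi/4$ about a coordinate axis, which gives $(a_i+a_j)^2/2$ for $i\ne j$. Thus $\vec a\vec a^{\,\mathsf T}$ is a Lipschitz function of 24 binary outcome probabilities, with a constant independent of $n$.

She samples each setting $\lfloor n^2\tau_1/24\rfloor$ times and chooses the admissible axis whose probabilities best fit the observed frequencies. Two rank-one projectors at angle $\chi$ differ in norm by $\sin\chi\ge2\chi/\pi$. Hoeffding's inequality therefore gives

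$$
\Pr(\chi_1>y)\le Ce^{-cn^2\tau_1y^2}\qquad\text{for all }y>0.
$$

Setting $r=\tau^{-1/4}/n$ and integrating this tail, we obtain

$$
\mathbb E\chi_1^2\le\frac C{n^2\tau^{2/3}},\qquad \mathbb E[\chi_1^2;\chi_1>r]\le\frac C{n^2}e^{-c\tau^{1/6}}.\tag{17}
$$

In stages 2 and 3, Alice takes her current estimate as the $z$ axis and performs one run with Eq. (14). She projects $P/(n\Gamma t)$ onto the ball of radius $r$ in stage 2 and radius $2r$ in stage 3. She then moves her estimate along the sphere by this tangent vector.

Choose the sign of $\vec a$ so that $a_z\ge0$. If the current error is $\chi$, the tangent vector leading to $\vec a$ is $v=\chi w/|w|$, and

$$
|w|\le\chi,\qquad|a_zw-v|=\chi-\tfrac12\sin2\chi\le\tfrac23\chi^3.
$$

On the event $\chi_1\le r$, we also have $\chi_2\le2r$. In both stages $v$ then lies in the ball onto which Alice projects, so the projection cannot increase the error. The exponential map of the unit sphere is 1-Lipschitz. Since $\chi_j^4\le16/\tau$ on this event, Eq. (16) gives

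$$
\mathbb E[\chi_{j+1}^2\,|\,\text{earlier stages}]\le\frac{\kappa_d^2}{n^2\tau_{j+1}^2}+\frac{C\chi_j^2}{\tau_{j+1}},\qquad j=1,2.
$$

With Eq. (17), the case $j=1$ yields $\mathbb E[\chi_2^2;\chi_1\le r]\le C/(n^2\tau^{4/3})$. On the complementary event, $\chi_3\le\chi_1+3r\le4\chi_1$. Altogether,

$$
\mathbb E\chi_3^2\le\frac{\kappa_d^2}{n^2\tau_3^2}+\frac C{n^2\tau^{7/3}}+\frac C{n^2}e^{-c\tau^{1/6}}=\frac{\kappa_d^2}{n^2\tau^2}\big[1+O(\tau^{-1/3})\big],\tag{18}
$$

uniformly in $n$ and $\vec a$.

### Lower bound for arbitrary protocols

The proof compares the true dynamics with a model in which only the Hamiltonian depends on the parameters. The comparison inequality is of the type used in channel-fidelity bounds [22], and the Fourier argument builds on Refs. [4,6]. The additional idea is to treat the freedom in representing the noise as a set of unknown parameters. This is what produces the sections $K_\mu$.

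*Comparison of two models.* Run the same protocol on two models, with the control qubit of Eq. (10) initially in $|+\rangle$. The joint state is $\frac12\begin{pmatrix}\rho&X\\X^\dagger&\rho'\end{pmatrix}$, with $\|X\|_1\le1$ and ${\rm Tr}X=1$ initially. The operations of the protocol preserve ${\rm Tr}X$, so $|1-{\rm Tr}X|\le T\|D\|$ at the end. Purifying the joint state shows that ${\rm Tr}X$ is an overlap of purifications of $\rho$ and $\rho'$. Hence

$$
\tfrac12\|\rho-\rho'\|_1\le\sqrt{1-|{\rm Tr}X|^2}\le\sqrt{2T\|D\|}.\tag{19}
$$

Take the true model at $\theta_0+\epsilon$ as the first model. For the second, take $H'=H(\theta_0)+\epsilon\cdot\vec G$ and $J'_j=J_j(\theta_0)$. By Eq. (4), the first-order terms of Eq. (10) cancel. Thus $\|D\|=O(|\epsilon|^2)$, and every protocol satisfies

$$
\tfrac12\|\rho-\rho'\|_1\le C|\epsilon|\sqrt T.\tag{20}
$$

The constant is uniform in a neighborhood of the base point.

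*Additional parameters.* Each basis element of $\mathcal S$ can be written as

$$
S_b=e_b\mathbb I+i\sum_j(c_{bj}J_j^\dagger-\bar c_{bj}J_j)+\sum_{jl}(h_b)_{jl}J_j^\dagger J_l,
$$

with $e_b$ real and $h_b$ Hermitian. For $y\in\mathbb R^p$, put $(e,c_j,h)=\sum_by_b(e_b,c_{bj},h_b)$ and $\tilde J_j=\sum_l[\exp(-ih)]_{jl}J_l(\theta)$. The operators

$$
J_j(\theta,y)=\tilde J_j+c_j\mathbb I,\qquad H(\theta,y)=H(\theta)+e\mathbb I+\frac i2\sum_j(c_j\tilde J_j^\dagger-\bar c_j\tilde J_j)\tag{21}
$$

give the same master equation for every $y$. Yet Eq. (4), applied to $\partial/\partial y_b$ at $(\theta_0,0)$, gives exactly $S_b$.

Write $\vec A=(\vec G,\vec S)$ and $\xi=(u,s)\in\mathbb R^{d+p}$. Let $\mathcal M_\xi$ be the model with Hamiltonian $H(\theta_0)+\xi\cdot\vec A/T$ and jump operators $J_j(\theta_0)$. Apply Eq. (20) to the family (21). For bounded $\xi$ and large $T$, the output of any protocol on the true model at $\theta_0+u/T$ is within $C|\xi|/\sqrt T$ of its output on $\mathcal M_\xi$. A good protocol must therefore estimate $u$ in $\mathcal M_\xi$ without knowing $s$.

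*Fourier bound.* Let $\mathcal C_\eta$ be the closed $\eta$-neighborhood of $\mathcal C$, and let $\Lambda_\eta$ be the infimum of $\lambda$ over its sections at fixed $\mu$. Choose $g(\xi)=\int\hat g(q)e^{-iq\cdot\xi}dq$, with $\hat g$ smooth and supported in $|q|\le\eta$, and with $\int|g|^2=1$. Suppose that a protocol outputs $\hat u$ with $|\hat u|\le R$. We claim that, on the models $\mathcal M_\xi$,

$$
\sup_{|\xi|\le R}\mathbb E_\xi|\hat u-u|^2\ \ge\ \Lambda_\eta-4\int_{|\xi|>R}|\xi|^2|g|^2d\xi.\tag{22}
$$

By the Trotter formula, we may replace the evolution with unitaries $e^{-it_j\xi\cdot\vec A/T}$, where $\sum_jt_j=T$, separated by $\xi$-independent channels. We may also round $\hat u$ to finitely many values in the same ball. Both changes affect the left side of Eq. (22) arbitrarily little. After dilating the channels and the measurement, we have a pure final state $\psi(\xi)$, an orthonormal measurement basis $\{|m\rangle\}$, and estimates $\hat u_m$.

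The support function of $\mathcal C$ is $h_{\mathcal C}(v)=\lambda_{\max}(v\cdot\vec A)$. For complex $\xi$, differentiating the squared norm of an evolved vector gives

$$
\|e^{-it\xi\cdot\vec A/T}\|\le e^{t\,h_{\mathcal C}({\rm Im}\,\xi)/T}.
$$

Hence $\psi$ is entire and $\|\psi(\xi)\|\le e^{h_{\mathcal C}({\rm Im}\,\xi)}$, whether or not the generators commute. By the Paley–Wiener theorem stated below,

$$
F_m(\xi):=g(\xi)\langle m|\psi(\xi)\rangle=\int\hat F_m(k,\mu)\,e^{-ik\cdot u-i\mu\cdot s}\,dk\,d\mu,
$$

with $\hat F_m$ smooth and supported in $\mathcal C_\eta$. We apply Plancherel's theorem, and then the definition of $\Lambda_\eta$ at each fixed $\mu$:

$$
\int|u-\hat u_m|^2|F_m|^2d\xi=(2\pi)^{d+p}\int\big|\nabla_k(e^{-ik\cdot\hat u_m}\hat F_m)\big|^2dk\,d\mu\ \ge\ \Lambda_\eta\int|F_m|^2d\xi.
$$

Summing over $m$ gives $\int|g|^2\,\mathbb E_\xi|\hat u-u|^2d\xi\ge\Lambda_\eta$. Since $|\hat u-u|\le2|\xi|$ for $|\xi|>R$, Eq. (22) follows.

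*Proof of Eq. (6).* Given a protocol for the true model, let $\hat u$ be the projection of $T(\hat\theta-\theta_0)$ onto the ball of radius $R$. For $|u|\le R$, the projection does not increase the error, and the squared error is at most $4R^2$. The comparison with $\mathcal M_\xi$ and Eq. (22) give, for large $T$,

$$
T^2\mathcal R(T,\delta)\ge\Lambda_\eta-4\int_{|\xi|>R}|\xi|^2|g|^2d\xi-\frac{4CR^3}{\sqrt T}.\tag{23}
$$

We let $T\to\infty$, then $R\to\infty$, and finally $\eta\to0$. There are two cases for the last limit.

If $\mathcal C$ contains a ball of radius $b>0$, then $\mathcal C_\eta$ lies in a copy of $\mathcal C$ dilated by $1+\eta/b$. Hence $\Lambda_\eta\ge\Lambda/(1+\eta/b)^2$.

Otherwise, $\mathbb I,\vec G,\vec S$ obey a linear relation, which must involve $\vec G$. Every section of $\mathcal C_\eta$ then lies in a slab of width $O(\eta)$, so $\Lambda_\eta\to\infty$. This proves Eq. (6).

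*Uniformity in $n$ in Eq. (3).* Let $\epsilon$ be the normal coordinates of $\vec a$ about $\vec z$, so that $w=\epsilon\sin|\epsilon|/|\epsilon|$. For $\Omega=0$, Eq. (4) gives $\vec G=\Gamma(-L_y,L_x)$. The operator $D$ leading to Eq. (20) is Eq. (11), with $\vec b=\vec a$ and $\vec b'=\vec z$, plus $i\epsilon\cdot\vec G$. For $|\epsilon|\le1$,

$$
\|D\|\le n\Gamma(|\epsilon|-\sin|\epsilon|)+\tfrac12n^2\Gamma|\epsilon|^2\le n^2\Gamma|\epsilon|^2.
$$

Set $u=n\tau\epsilon$ and $\vec A=(-L_y,L_x)/n$, keeping only the first component if $d=1$, and use no additional parameters. The numerical range of $\vec A$ is the unit ball for every $n$, so $\Lambda_\eta=\kappa_d^2/(1+\eta)^2$. The distance in Eq. (19) is at most $|u|\sqrt{2/\tau}$.

It remains to convert an estimated axis into $\hat u$ for $|u|\le R$. If the estimate lies within angle $3R/(n\tau)$ of $\vec z$, take its rescaled normal coordinates and project them onto the ball of radius $R$. Otherwise set $\hat u=0$. In both cases $|\hat u-u|\le[1+O(R^2/\tau^2)]\,n\tau\chi$. Equation (22) now gives

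$$
[1+O(R^2/\tau^2)]\,(n\tau\,\delta\theta^{\rm opt})^2\ge\frac{\kappa_d^2}{(1+\eta)^2}-4\int_{|u|>R}|u|^2|g|^2du-4R^3\sqrt{2/\tau}.
$$

None of the error bounds depends on $n$. Together with Eq. (18), this proves Eq. (3).

### Attainability for general Markovian dynamics

We now prove Eq. (7). We may assume $\Lambda<\infty$, so $\mathcal C$ has an interior point. Choose $\mu$ and a real normalized $f\in C_c^\infty(\mathbb R^d)$ supported in $K_\mu$, with $\lambda_f=\int|\nabla f|^2$ arbitrarily close to $\Lambda$. After a slight contraction toward an interior point, ${\rm supp}f\times\{\mu\}$ lies in the interior of $\mathcal C$.

Because $\dim\mathcal S$ is locally constant, the basis $S_b$ extends continuously to nearby parameters. The support function of $\mathcal C(\theta)$ is then continuous in $\theta$. For small $\delta$, it follows that ${\rm supp}f\times\{\mu\}\subset\mathcal C(\tilde\theta)$ whenever $|\tilde\theta-\theta_0|\le\delta$.

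*One coherent run.* We adapt the purification codes of Refs. [8,9] to a current estimate $\tilde\theta$. Divide ${\rm supp}f$ into small cells with representatives $k_m$. Choose probe states $\rho_m$ with ${\rm Tr}\rho_m\vec G=k_m$ and ${\rm Tr}\rho_m\vec S=\mu$, with all operators evaluated at $\tilde\theta$. Let $|\phi_m\rangle$ purify $\rho_m$, and encode with $W|m\rangle=|m\rangle|\phi_m\rangle$.

For every probe operator $O$, the operator $W^\dagger OW$ is diagonal. It is a multiple of the identity if $O\in\mathcal S$, and $W^\dagger\vec GW={\rm diag}(k_m)$. A fixed transformation of the form (21) therefore lets us assume

$$
W^\dagger J_jW=0,\qquad W^\dagger J_j^\dagger J_lW=\nu_j\delta_{jl}\mathbb I.
$$

Decode with the Kraus operators $W^\dagger$ and $\nu_j^{-1/2}W^\dagger J_j^\dagger$ for $\nu_j>0$, completed to a channel on the remaining subspace.

Consider first the comparison model of Eq. (20), based at $\tilde\theta$ and with $\epsilon=\theta-\tilde\theta$. Encoding, evolution for $dt$, and decoding map $\rho$ to

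$$
\rho-i\,dt\,[W^\dagger(H(\tilde\theta)+\epsilon\cdot\vec G)W,\rho]+O(dt^2),
$$

because the jump terms contribute $+dt\sum_j\nu_j\rho$ and the anticommutators contribute $-dt\sum_j\nu_j\rho$. The known diagonal phases due to $H(\tilde\theta)$ can be undone.

Identify $|m\rangle$ with the normalized restriction of $f$ to cell $m$, and start in the state $f$. For small enough cells and $dt$, the state after time $t$ is arbitrarily close to $f(k)e^{-it\epsilon\cdot k}$. Measuring $P=i\nabla_k$ in this ideal state gives

$$
\mathbb E|P/t-\epsilon|^2=\lambda_f/t^2.\tag{24}
$$

By Eq. (20), the true outcome distribution differs from the ideal one in total variation by at most $C|\epsilon|\sqrt t$, plus an arbitrarily small discretization error.

*Local identifiability.* The derivative of the Lindblad generator at $\theta_0$ is injective. Suppose it vanished along a unit vector $v$. For small $\eta$, runs of length $1/\eta$ at $\theta_0$ and $\theta_0+\eta v$ would then give states at distance $O(\eta)$. However, the run above gives $f$ and $fe^{-iv\cdot k}$ up to $O(\sqrt\eta)$, and these states are distinct. Consequently, for a small fixed evolution time, the channel is a bi-Lipschitz function of $\theta$ on a small ball.

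*Three stages.* Every estimate below is projected onto the ball $|\theta-\theta_0|\le\delta$.

First, perform process tomography with $T^{0.95}$ runs of fixed duration. By Hoeffding's inequality, the error is at most $T^{-0.46}$, except with probability $Ce^{-cT^{0.03}}$.

Second, perform $T^{0.05}$ coherent runs of length $t=T^{0.9}$. If the first stage succeeded, then $|\epsilon|\sqrt t\le T^{-0.01}$. By Eq. (24) and Chebyshev's inequality, for large $T$ each run has error at most $\sqrt{8\lambda_f}/t$ with probability at least $3/4$. The coordinatewise median has error at most $r=\sqrt{8d\lambda_f}\,T^{-0.9}$, except with probability $e^{-cT^{0.05}}$.

Third, perform one coherent run around this estimate for the remaining time $t=T-O(T^{0.95})$. Project the correction $P/t$ onto the ball of radius $r$. If the earlier stages succeeded, the squared error is at most $4r^2$, and the distance from the ideal distribution is $O(r\sqrt T)$. Therefore

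$$
\mathbb E|\hat\theta-\theta|^2\le\frac{\lambda_f}{t^2}+O(r^3\sqrt T)+O(e^{-cT^{0.03}})=\frac{\lambda_f}{T^2}[1+o(1)]
$$

uniformly on the ball, since $r^3\sqrt T=O(T^{-2.2})$. Letting $\lambda_f\to\Lambda$ and using Eq. (6) proves Eq. (7).

### Extension to discrete channels

Let $V_\theta=\sum_jE_j(\theta)\otimes|j\rangle$. For two isometries $V,V'$ with a common environment, each use changes the overlap of the purified protocol states by at most $\|V'^\dagger V-\mathbb I\|$. Thus Eq. (19) holds with $D=V'^\dagger V-\mathbb I$.

For the lower bound, write $S_b=V_{\theta_0}^\dagger(\mathbb I\otimes h_b)V_{\theta_0}$ with $h_b$ Hermitian, and compare

$$
V=(\mathbb I\otimes e^{-i\sum_by_bh_b})V_{\theta_0+\epsilon},\qquad V'=V_{\theta_0}e^{-i(\epsilon\cdot\vec G+y\cdot\vec S)}.
$$

The first isometry implements the true channel for every $y$. Since $V_\theta^\dagger\partial_\alpha V_\theta=-iG_\alpha$, we have $\|D\|=O(|\epsilon|^2+|y|^2)$. Equations (22) and (23) follow as before, with no Trotter step.

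For attainability, the code $W$ satisfies $W^\dagger E_j^\dagger E_lW\propto\mathbb I$ at $\tilde\theta$. By the Knill–Laflamme theorem [23], there is a decoding isometry $U$ such that $Y_\theta=UV_\theta W$ implements the identity channel at $\theta=\tilde\theta$. Moreover,

$$
Y_{\tilde\theta}^\dagger Y_\theta=W^\dagger V_{\tilde\theta}^\dagger V_\theta W=\mathbb I-i\epsilon\cdot k+O(|\epsilon|^2),\qquad k={\rm diag}(k_m).
$$

Comparing $Y_\theta$ with $Y_{\tilde\theta}e^{-i\epsilon\cdot k}$ shows that $t$ uses implement $e^{-it\epsilon\cdot k}$ with error $C|\epsilon|\sqrt t$. This is the coherent run needed above. The identifiability argument and the three stages are unchanged.

### Evaluation of the eigenvalue

For $d=1$, an interval of length $\ell$ has $\lambda=\pi^2/\ell^2$. Differences of two states are exactly the traceless Hermitian operators $X$ with $\|X\|_1\le2$. The longest section therefore has length

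$$
\max\{{\rm Tr}XG:\ \|X\|_1\le2,\ {\rm Tr}XS=0\ \ \forall S\in\mathcal S\}=2\min_{S\in\mathcal S}\|G-S\|,
$$

by duality of the trace and operator norms, as in Ref. [8]. This proves Eq. (8).

For Eq. (1), rotational symmetry makes $\dim\mathcal S$ constant. At $\vec a=\vec z$,

$$
G_1=\Omega L_x-\Gamma L_y,\qquad G_2=\Omega L_y+\Gamma L_x.
$$

Every section thus lies in the ball of radius $n\sqrt{\Omega^2+\Gamma^2}$. All elements of $\mathcal S$ are diagonal in the $z$ basis. Product states with all spins along one equatorial direction have uniform populations in that basis, so they share the same $\mu$. Their mixtures fill the ball, which proves Eq. (9).

### Brief review of Dirichlet eigenvalues and band-limited functions

For a compact convex set $K\subset\mathbb R^d$, the eigenvalue $\lambda(K)$ is the infimum of $\int|\nabla f|^2/\int|f|^2$ over nonzero smooth $f$ supported in $K$. It does not increase when $K$ is enlarged, and it scales as the inverse square of length. It is at least $\pi^2/\ell^2$ if $K$ lies in a slab of width $\ell$. For the unit ball with $d=1,2$, it equals $\kappa_d^2$.

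On the unit ball, put $\omega=1-|k|^2$, so that $-\nabla^2\omega=2d$. For real smooth $f$ with compact support in the open ball, integration by parts gives the Hardy inequality

$$
\int|\nabla f|^2-\int\frac{2d\,f^2}{1-|k|^2}=\int\omega^2\big|\nabla(f/\omega)\big|^2\ge0.\tag{25}
$$

The inequality extends to the Dirichlet ground state by approximation and Fatou's lemma.

Finally, we use the following form of the Paley–Wiener theorem (Ref. [24], Theorem 7.3.1). Let $Q$ be compact and convex, with support function $h_Q$. An entire function $F$ has the form $\int\hat F(q)e^{-iq\cdot\xi}dq$, with $\hat F$ smooth and supported in $Q$, if and only if for every $N$ there is a constant $C_N$ such that

$$
|F(\xi)|\le C_N(1+|\xi|)^{-N}e^{h_Q({\rm Im}\,\xi)}.
$$

We applied one direction to $g$ and the other to $F_m$, using $h_{\mathcal C_\eta}(v)=h_{\mathcal C}(v)+\eta|v|$.
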